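\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\pdp}{\mathrm{pdp}}
\newcommand{\Orb}{\mathrm{Orb}_G}
\newcommand{\GLCH}{\mathrm{LCHaus}_G}
\newcommand{\Catdual}{\mathrm{Cat}_{\mathrm{dual}}}
\newcommand{\prl}{\mathrm{Pr}^L}
\newcommand{\bre}{\Gamma^G_{\mathrm{Br}}}
\newcommand{\brec}{\Gamma^G_{\mathrm{Br,c}}}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
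\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\title{A short proof of the uniqueness of Bredon sheaf cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. Arnone, Mukherjee and Nikolaus proved that Bredon sheaf cohomology identifies coefficient systems, with values in any compactly assembled $\infty$-category, with the functors on locally compact Hausdorff $G$-spaces that satisfy open descent and cofiltered compact codescent. We give a short proof. Existence follows from the fact that sheafification preserves cofiltered compact codescent, and uniqueness follows by subdividing an interval. Slices, $k$-sheaves, dimension theory and hypercompleteness theorems are not needed. We also recover the computation of the algebraic $K$-theory of equivariant sheaves.
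\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group, let $\GLCH$ be the category of locally compact Hausdorff $G$-spaces, and let $\Orb\subset\GLCH$ be the full subcategory of orbits. For trivial $G$, Efimov identified the algebraic $K$-theory of sheaves on such a space with a compactly supported sheaf cohomology \cite[Theorem 0.2]{Efi}, and Clausen characterized sheaf cohomology by its descent properties \cite[Theorem 3.6.11]{KNP}. Arnone, Mukherjee and Nikolaus \cite{AMN} extended both results to arbitrary finite $G$.

Their cohomology theory is defined as follows. A coefficient system $E\colon\Orb^\op\to C$ has a left Kan extension
\[
P_E\colon\GLCH^\op\longrightarrow C,\qquad P_E(X)=\colim_{X\to Z,\ Z\in\Orb}E(Z),
\]
and \emph{Bredon sheaf cohomology} $\bre(-,E)$ is the sheafification of $P_E$ with respect to invariant open covers. It is characterized by two conditions on a functor $F\colon\GLCH^\op\to C$:
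\begin{enumerate}
\item \emph{Open descent}: $F$ is a sheaf for the topology of invariant open covers.
\item \emph{Cofiltered compact codescent}: $F$ takes cofiltered limits of compact Hausdorff $G$-spaces to colimits.
\end{enumerate}
Following \cite{BV}, we call $F$ \emph{finitary} if it satisfies (2). We write $\Fun^{o,cc}$ for the $\infty$-category of functors satisfying both conditions. The purpose of this note is to give a short proof of the uniqueness theorem \cite[Theorem 7.1]{AMN}.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
For every compactly assembled $\infty$-category $C$, the restriction functor
\[
\Fun^{o,cc}(\GLCH^\op,C)\longrightarrow\Fun(\Orb^\op,C)
\]
is an equivalence, with inverse $E\mapsto\bre(-,E)$.
\end{introthm}

For completeness we also deduce the $K$-theory computations of \cite{AMN}.

\begin{introthm}[Corollaries \ref{coro:K} and \ref{coro:Ktop}]\label{thm:B}
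For $X\in\GLCH$ and a dualizable $\infty$-category $\cA$, there are natural equivalences
\begin{align*}
K(\Shv(X,\cA)^{hG})&\simeq\brec(X,K_G\cA),\\
K^{\mathrm{top}}(G\ltimes C_0(X))&\simeq\brec(X,K_G^{\mathrm{top}}).
\end{align*}
Here $\brec$ is Bredon sheaf cohomology with compact supports, and each coefficient system is the restriction of the left-hand side to orbits.
\end{introthm}

\subsection*{Existence and Uniqueness}

Bredon sheaf cohomology is left adjoint to restriction. Theorem \ref{thm:A} therefore comes down to two statements: the sheaf $\bre(-,E)$ is finitary, and orbits detect equivalences of finitary sheaves.

The first statement is the main technical step of \cite{AMN}. There it is proved by studying the sheaves that $E$ induces on orbit spaces. The argument uses Abels' slice theorem, an extension lemma for maps to orbits, a Dwyer--Kan localization, Efimov's continuous presheaves, and a formula for direct images along a cofiltered limit. (A shortcut for anima is indicated in \cite[Remark 6.10]{AMN}; it still needs slices and the direct image formula.) We prove instead that \emph{the sheafification of any finitary presheaf is finitary}. The reason is that, on compact spaces, each step of sheafification is a filtered colimit of finite limits of values on compact subspaces. The presheaf $P_E$ is finitary simply because orbits are finite.

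The second statement is proved in \cite[Theorem 4.5]{AMN} by passing to $k$-sheaves, bounding the covering dimension of orbit spaces of cubes, and applying Lurie's hypercompleteness theorem for finite-dimensional spaces, extended to compactly assembled coefficients. We replace these by one elementary lemma: \emph{a map of finitary sheaves of anima is an equivalence on a compact $G$-space as soon as it is one on the level sets of an invariant real function}. Applying this to the elementary symmetric polynomials, one at a time, cuts a compact invariant subset of a permutation representation down to finite $G$-sets. General coefficients then take only a few lines, because our result on sheafification applies to all finitary presheaves.

Apart from basic point-set topology and $\infty$-category theory, the proof of Theorem \ref{thm:A} quotes two facts, both stated in Section \ref{sec:prelim}. They are the construction of sheafification and a standard description of compactly assembled categories.

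\subsection*{Related Work}

Theorems \ref{thm:A} and \ref{thm:B} are due to \cite{AMN}; what we contribute is the proof of the two statements above. From \cite{AMN} we keep the reduction to those statements and, in essence, the passage to compact supports and $K$-theory. We also keep the approximation of a compact space by finite-dimensional ones, which is already part of Clausen's argument.

Several of the other ideas have antecedents. Proposition \ref{prop:finitary} is modelled on the fact from algebraic geometry that the sheafification of a limit preserving functor is limit preserving \cite{Stacks}. The subdivision in Lemma \ref{lem:interval} is a classical device. That lemma is a one-dimensional, unstable form of comparison theorems such as Spanier's \cite{Spa}, and it is close to Hoyois' argument for homotopy invariance, recorded in \cite[Proposition 4.7]{AMN}. Fibrewise criteria over a finite-dimensional base, and their reduction to the interval, are familiar for $C(X)$-algebras; compare \cite{Dad}. Retracts are used to handle compactly assembled coefficients in \cite{Hai}.

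An equivariant \v{C}ech theory with abelian coefficients was constructed by Honkasalo \cite{Hon}. For trivial $G$, Lehner has extended Clausen's theorem to stably compact spaces \cite{Leh1} and has proved a continuity theorem for the shape of compact $\infty$-topoi \cite{Leh2}. Bunke and Volpe \cite{BV} give a related characterization of the six-functor formalism of sheaves.

We work throughout with compactly assembled coefficients, as in the uniqueness theorem. We do not revisit the other results of \cite{AMN}, such as codescent for arbitrary presentable coefficients or constructibility.

\section{Preliminaries}\label{sec:prelim}

From now on ``category'' means $\infty$-category, compact spaces are Hausdorff, and maps of spaces are continuous. A \emph{presheaf} is a functor $\GLCH^\op\to C$, where $C$ is compactly assembled. We index cofiltered limits by directed posets, which is no loss of generality.

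\subsection{Compactly assembled categories}

A compactly assembled category is by definition a retract, in $\prl$, of a compactly generated one. For such a $C$, the colimit functor $r$ from $D=\Ind(C^{\omega_1})$ to $C$ has a fully faithful left adjoint $s$; see \cite[Theorem 2.2.15 and Lemma 2.3.15]{KNP} and compare \cite[Section 21.1.2]{SAG}. We thus have
\begin{equation}\label{eq:retract}
C\xto{\ s\ }D\xto{\ r\ }C,\qquad rs\simeq\id,
\end{equation}
where $D$ is compactly generated, $s$ preserves colimits, and $r$ preserves limits and colimits. This is all we use about $C$. Filtered colimits commute with finite limits in $D$. They therefore do so in $C$, as one sees by lifting a diagram along $s$ and applying $r$.

\subsection{Sheafification}

A sieve $R$ on $X\in\GLCH$ is \emph{covering} if it contains the members of an invariant open cover. For a presheaf $P$, let $P(R)$ be the limit of $P(Y)$ over all $Y\to X$ in $R$. Then $P$ is a sheaf if $P(X)\to P(R)$ is an equivalence for every covering sieve. The site is large, so we read these definitions on the essentially small subsites of spaces of cardinality at most $\kappa$, for all $\kappa$.

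Suppose that $R$ is generated by invariant subspaces $(Y_a)_{a\in\Lambda}$ of $X$, all open or all closed. Then
\begin{equation}\label{eq:cech}
P(R)\simeq\lim_{S}P(Y_S),\qquad Y_S=\bigcap_{a\in S}Y_a,
\end{equation}
where $S$ runs over the non-empty finite subsets of $\Lambda$. This holds by cofinality: for $Y\to X$ in $R$, the poset of those $S$ for which $Y$ maps into $Y_S$ is non-empty and closed under unions, hence weakly contractible.

The \emph{plus construction} is the filtered colimit
\[
P^+(X)=\colim_{R\text{ covering }X}P(R),
\]
which is functorial in $X$ by pullback of sieves. Put $P^{(0)}=P$ and $P^{(\alpha+1)}=(P^{(\alpha)})^+$, and take pointwise colimits at limit ordinals. For presheaves of anima on a small site, $P\to P^{(\alpha)}$ is the sheafification $P\to P^\sh$ once $\alpha$ exceeds a bound depending only on the site \cite[proof of Proposition 6.2.2.7]{HTT}. This carries over to our coefficients.

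\begin{lem}\label{lem:plus}
Let $P$ be a presheaf with values in $C$.
\begin{enumerate}[(i)]
\item On each of the small subsites, $P^\sh\simeq P^{(\alpha)}$ for all large $\alpha$.
\item There is an equivalence $r((sP)^\sh)\simeq P^\sh$, natural in $P$.
\item The map $P\to P^\sh$ is an equivalence on orbits.
\end{enumerate}
\end{lem}

\begin{proof}
The category $D$ is a full subcategory of $\Psh(D^\omega)$ closed under limits and filtered colimits, and sheafification with values in $\Psh(D^\omega)$ is computed objectwise. So (i) holds for $D$. Both $r$ and its right adjoint preserve limits, and hence sheaves. It follows by adjunction that $r$ commutes with sheafification, which gives (ii). Since $r$ also commutes with $(-)^{(\alpha)}$, we obtain (i) for $C$. Finally, (iii) follows from (i), because the only covering sieve on an orbit is the maximal one.
\end{proof}

The sieves generated by invariant open covers are cofinal among all covering sieves. By \eqref{eq:cech}, the objects $P^{(\alpha)}(X)$ and $P^\sh(X)$ thus depend only on the restriction of $P$ to the invariant open subsets of $X$. In particular they do not depend on $\kappa$, and they are unchanged if one works with all $G$-spaces as in \cite{AMN}. For the same reason, a presheaf $P$ with \v{C}ech descent for invariant open covers satisfies $P\simeq P^+$, and so is a sheaf in the sense above.

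\section{Cofiltered limits of \texorpdfstring{$G$}{G}-spaces}

This section contains the point-set topology that we need. A \emph{compact cover} of a compact $G$-space is a finite family of closed invariant subspaces whose interiors cover it. A compact cover generates a covering sieve, and its preimage under a map of compact $G$-spaces is again a compact cover.

\begin{lem}\label{lem:limits}
Let $X=\lim_{i\in I}X_i$ be a cofiltered limit of compact $G$-spaces, with projections $p_i\colon X\to X_i$ and transition maps $p_{ij}\colon X_j\to X_i$ for $i\le j$.
\begin{enumerate}[(i)]
\item An open set $U\subset X_i$ containing $p_i(X)$ contains $p_{ij}(X_j)$ for some $j\ge i$.
\item Every invariant open cover of $X$ is refined by the preimage of a compact cover of some $X_i$.
\item For every orbit $Z$, the map $\colim_i\hom_G(X_i,Z)\to\hom_G(X,Z)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
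(i) The compact spaces $X_j\setminus p_{ij}^{-1}(U)$ have empty limit, so one of them is empty.

(ii) Given $x\in X$, there are an index $i$ and a closed neighbourhood $N$ of $p_i(x)$ such that $p_i^{-1}(N)$ lies in a member of the cover. Replacing $N$ by $G\cdot N$, we may assume that $N$ is invariant. Finitely many of the sets $p_i^{-1}(\operatorname{int}N)$ cover $X$. Pull the corresponding sets $N$ back to a common $X_i$. Their interiors cover $p_i(X)$, and by (i) they cover $X_i$ after we increase $i$.

(iii) Taking $G$-fixed points commutes with filtered colimits of sets, so we may forget the actions and regard $Z$ as a finite discrete space. For injectivity, apply (i) to the open set on which two maps $X_i\to Z$ agree. For surjectivity, let $f\colon X\to Z$ be a map. By (ii) for the trivial group, some $X_i$ has a closed cover $(K_z)_{z\in Z}$ with $p_i^{-1}(K_z)\subset f^{-1}(z)$. The intersections $K_z\cap K_{z'}$ with $z\ne z'$ miss $p_i(X)$, so by (i) they become empty after we increase $i$. Then $f$ factors through the map $X_i\to Z$ with value $z$ on $K_z$.
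\end{proof}

\begin{lem}\label{lem:approx}
Every compact $G$-space $X$ is a cofiltered limit of compact $G$-spaces, each of which admits an invariant map with finite fibres to some $\R^n$.
\end{lem}

\begin{proof}
For a finite $G$-stable set $S$ of maps $X\to\R$, let $X_S$ be the image of the evaluation map $X\to\R^S$. The group acts on $X_S$ by permuting coordinates. The map $X\to\lim_SX_S$ is injective by Urysohn's lemma. It is surjective because its fibres are cofiltered intersections of non-empty compact sets. Hence it is a homeomorphism. The elementary symmetric polynomials define an invariant map $X_S\to\R^{|S|}$, and its fibres are finite because a monic polynomial has finitely many roots.
\end{proof}

\section{Cofiltered compact codescent}

For a compact $G$-space $X$, let $\Cov(X)$ be the poset of sieves generated by compact covers, ordered by reverse inclusion. By Lemma \ref{lem:limits}~(ii) for a constant system, it is cofinal among all covering sieves, and in particular directed. Thus
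\begin{equation}\label{eq:plus}
P^+(X)\simeq\colim_{R\in\Cov(X)}P(R).
\end{equation}
By \eqref{eq:cech}, each term is a finite limit of values of $P$ on compact subspaces of $X$.

\begin{prop}\label{prop:finitary}
If a presheaf $P$ is finitary, then so is $P^\sh$.
\end{prop}

\begin{proof}
Finitary presheaves are closed under pointwise colimits. By Lemma \ref{lem:plus}~(i), it is therefore enough to show that $P^+$ is finitary. Let $X=\lim_{i\in I}X_i$ be as in Lemma \ref{lem:limits}. For a closed invariant $K\subset X_i$ we have $p_i^{-1}(K)=\lim_{j\ge i}p_{ij}^{-1}(K)$. Since $P$ is finitary and filtered colimits commute with finite limits, \eqref{eq:cech} gives
\begin{equation}\label{eq:onecover}
\colim_{j\ge i}P(p_{ij}^*R)\xto{\ \simeq\ }P(p_i^*R)\qquad\text{for }R\in\Cov(X_i).
\end{equation}

It remains to take the colimit over all $i$ and $R$. Let $A$ be the poset of pairs $(i,R)$ with $R\in\Cov(X_i)$, where $(i,R)\le(i',R')$ if $i\le i'$ and $R'\subset p_{ii'}^*R$. Let $B\subset A\times I$ consist of the triples $(i,R,j)$ with $j\ge i$. Both posets are directed. By \eqref{eq:plus}, the map $\colim_iP^+(X_i)\to P^+(X)$ is the composite
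\[
\colim_{A}P(R)\longrightarrow\colim_{B}P(p_{ij}^*R)\longrightarrow\colim_{A}P(p_i^*R)\longrightarrow\colim_{R'\in\Cov(X)}P(R').
\]
The first arrow comes from the map $(i,R)\mapsto(i,R,i)$, which is cofinal because $(i,R,j)\le(j,p_{ij}^*R,j)$. The second arrow is an equivalence by \eqref{eq:onecover}. Here we may take the colimit over $j$ first, since the fibre of $B\to A$ over $a$ is cofinal in $\{(a',j)\in B:a'\le a\}$. The third arrow comes from the map $(i,R)\mapsto p_i^*R$, which is cofinal by Lemma \ref{lem:limits}~(ii). So all three arrows are equivalences.
\end{proof}

\begin{coro}\label{coro:existence}
For every $E\colon\Orb^\op\to C$, the sheaf $\bre(-,E)$ is finitary, and the canonical map $E\to\bre(-,E)|_{\Orb}$ is an equivalence.
\end{coro}

\begin{proof}
The Kan extension $P_E$ is given by the coend
\[
P_E(X)\simeq\int^{Z\in\Orb}\hom_G(X,Z)\otimes E(Z).
\]
It is finitary by Lemma \ref{lem:limits}~(iii), and it restricts to $E$ because $\Orb$ is a full subcategory of $\GLCH$. Both properties pass to $P_E^\sh$, by Proposition \ref{prop:finitary} and Lemma \ref{lem:plus}~(iii).
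\end{proof}

\section{The uniqueness theorem}

We now show that orbits detect equivalences of finitary sheaves, beginning with a single real function.

\begin{lem}\label{lem:interval}
Let $\eta\colon F\to F'$ be a map of finitary sheaves of anima, let $X$ be a compact $G$-space, and let $f\colon X\to\R$ be an invariant map. If $\eta$ is an equivalence on $f^{-1}(t)$ for every $t\in\R$, then it is an equivalence on $X$.
\end{lem}

\begin{proof}
We may assume that $f(X)\subset[0,1]$. Fix a point $\xi\in F'(X)$. For a closed invariant $Y\subset X$, let $\Phi(Y)$ be the fibre of $\eta_Y$ over $\xi|_Y$, and abbreviate $\Phi(f^{-1}[a,b])$ to $\Phi[a,b]$. We must show that $\Phi(X)=\Phi[0,1]$ is contractible. By hypothesis $\Phi[t,t]\simeq\ast$ for all $t$. Since $F$ and $F'$ are finitary, $\Phi$ takes decreasing intersections to colimits.

Let $a<t<t+\varepsilon<b$. The preimages of $[a,t+\varepsilon]$ and $[t,b]$ form a compact cover of $f^{-1}[a,b]$. The sheaf condition for $F$ and $F'$ and \eqref{eq:cech} therefore give
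\[
\Phi[a,b]\simeq\Phi[a,t+\varepsilon]\times_{\Phi[t,t+\varepsilon]}\Phi[t,b].
\]
In the colimit as $\varepsilon\to0$, this becomes $\Phi[a,b]\simeq\Phi[a,t]\times\Phi[t,b]$. Hence, for every $N\ge1$, restriction is an equivalence
\begin{equation}\label{eq:product}
\Phi(X)\xto{\ \simeq\ }\prod_{m=1}^{N}\Phi\Big[\frac{m-1}{N},\frac{m}{N}\Big].
\end{equation}

Call a map of anima \emph{null} if it factors through a point. It suffices to show that every map $u\colon S^k\to\Phi(X)$ with $k\ge-1$ is null; the case $S^{-1}=\emptyset$ says that $\Phi(X)$ is non-empty. For every $t$ we have
\[
\colim_{\varepsilon\to0}\Phi[t-\varepsilon,t+\varepsilon]\simeq\Phi[t,t]\simeq\ast.
\]
As $S^k$ is a compact anima, $u$ becomes null in $\Phi[t-\varepsilon_t,t+\varepsilon_t]$ for some $\varepsilon_t>0$. By the Lebesgue number lemma, there is an $N$ such that each interval in \eqref{eq:product} lies in one of the intervals $(t-\varepsilon_t,t+\varepsilon_t)$. Then every component of $u$ in \eqref{eq:product} is null, and so $u$ is null.
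\end{proof}

\begin{prop}\label{prop:conservative}
Let $\eta\colon F\to F'$ be a map of finitary sheaves with values in a compactly assembled category $C$. If $\eta$ is an equivalence on orbits, then it is an equivalence.
\end{prop}

\begin{proof}
Suppose first that $C$ is the category of anima. We show by induction on $n$ that $\eta_X$ is an equivalence whenever $X$ is compact and has an invariant map $(f_1,\dots,f_n)\colon X\to\R^n$ with finite fibres. If $n=0$, then $X$ is a finite disjoint union of orbits, and the claim follows from open descent. If $n>0$, then $(f_1,\dots,f_{n-1})$ has finite fibres on each level set of $f_n$. So $\eta$ is an equivalence on these level sets, and Lemma \ref{lem:interval} applies.

By Lemma \ref{lem:approx}, it follows that $\eta$ is an equivalence on all compact $G$-spaces. For an arbitrary $X\in\GLCH$, the compact invariant subspaces generate a covering sieve, and \eqref{eq:cech} exhibits $\eta_X$ as a limit of equivalences. This settles the case of anima.

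The compactly generated case follows by applying $\Map(d,-)$ for all compact objects $d$. These functors preserve limits and filtered colimits, and they are jointly conservative.

For general $C$ we use \eqref{eq:retract}. The presheaves $sF$ and $sF'$ need not be sheaves, but they are finitary. By Proposition \ref{prop:finitary}, $(s\eta)^\sh$ is a map of finitary $D$-valued sheaves, and by Lemma \ref{lem:plus}~(iii) it is an equivalence on orbits. It is therefore an equivalence. By Lemma \ref{lem:plus}~(ii), so is $\eta\simeq r((s\eta)^\sh)$.
\end{proof}

\begin{thm}\label{thm:main}
For every compactly assembled category $C$, restriction and $E\mapsto\bre(-,E)$ are inverse equivalences between $\Fun^{o,cc}(\GLCH^\op,C)$ and $\Fun(\Orb^\op,C)$.
\end{thm}

\begin{proof}
The functor $E\mapsto P_E^\sh=\bre(-,E)$ is left adjoint to the restriction of sheaves to orbits. By Corollary \ref{coro:existence}, it takes values in finitary sheaves and the unit is an equivalence. By a triangle identity, the counit $\bre(-,F|_{\Orb})\to F$ is then an equivalence on orbits. If $F$ is finitary, the counit is an equivalence by Proposition \ref{prop:conservative}.
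\end{proof}

\section{Compact supports and \texorpdfstring{$K$}{K}-theory}

It remains to deduce Theorem \ref{thm:B}, along the lines of \cite[Sections 7 and 9]{AMN}. In this section $C$ is \emph{dualizable}, that is, stable and compactly assembled.

\subsection{Compact supports}

Put $F=\bre(-,E)$. The compactly supported sections of the sheaf induced by $F$ on $X/G$ are
\[
\brec(X,E)=\colim_{K}\fib\big(F(X)\to F(X\setminus K)\big),
\]
where $K$ runs over the compact invariant subspaces of $X$. By open descent, we may replace $X$ in each fibre by its one-point compactification $X^\infty$. The open neighbourhoods $X^\infty\setminus K$ of $\infty$ and the compact invariant neighbourhoods of $\infty$ are mutually cofinal, and the latter intersect in $\{\infty\}$. Since $F$ is finitary, we obtain
\begin{equation}\label{eq:supports}
\brec(X,E)\simeq\fib\big(F(X^\infty)\to F(\{\infty\})\big).
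\end{equation}
This makes $\brec(-,E)$ a contravariant functor on $\GLCH^{\pdp}$, the category whose morphisms $X\to Y$ are the proper equivariant maps defined on an invariant open subset of $X$. Equivalently, they are the pointed equivariant maps $X^\infty\to Y^\infty$.

A functor $T\colon(\GLCH^{\pdp})^\op\to C$ satisfies \emph{open-closed excision} if $T(\emptyset)\simeq0$ and $T(U)\to T(X)\to T(X\setminus U)$ is a fibre sequence for every invariant open $U\subset X$.

\begin{prop}\label{prop:supports}
If $T$ satisfies open-closed excision and cofiltered compact codescent, then there is a natural equivalence $T\simeq\brec(-,T|_{\Orb})$.
\end{prop}

\begin{proof}
Let $K$ and $L$ be closed invariant subspaces of a compact $G$-space. Excision identifies the fibres of $T(K\cup L)\to T(L)$ and of $T(K)\to T(K\cap L)$ compatibly with $T(K\setminus L)$. So $T(K\cup L)\simeq T(K)\times_{T(K\cap L)}T(L)$. By induction on the number of sets, $T(Y)\simeq\lim_ST(Y_S)$ for every finite closed invariant cover $(Y_a)$ of a compact $G$-space $Y$.

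Extend $T$ from compact $G$-spaces to a presheaf by setting $P(X)=T(\beta X)$, where $\beta$ is the Stone--\v{C}ech compactification. By \eqref{eq:cech} and \eqref{eq:plus}, the map $P\to P^+$ is an equivalence on compact spaces. By transfinite induction, so is $P\to P^\sh$. Thus $P^\sh$ is a finitary sheaf that agrees with $T$ on compact spaces, and Theorem \ref{thm:main} identifies it with $\bre(-,T|_{\Orb})$. Finally, excision gives a natural equivalence $T(X)\simeq\fib(T(X^\infty)\to T(\{\infty\}))$, and we conclude by \eqref{eq:supports}.
\end{proof}

\subsection{Equivariant sheaves and functions}

Let $\Catdual$ be the category of dualizable categories and strongly continuous functors. A \emph{Verdier sequence} in it is a cofibre sequence whose first functor is fully faithful. We use the same non-equivariant facts as \cite{AMN}.
\begin{enumerate}[(a)]
\item For dualizable $\cA$, the functor $\Shv(-,\cA)\colon(\mathrm{LCHaus}^{\pdp})^\op\to\Catdual$ takes open-closed decompositions to Verdier sequences, and cofiltered limits of compact spaces to colimits \cite[Section 3.6]{KNP}.
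\item Colimits in $\Catdual$ exist and are computed in $\prl$ \cite[Section 1]{Efi}.
\item Nonconnective $K$-theory is a \emph{finitary localizing invariant} on $\Catdual$: it preserves the zero object and filtered colimits, and takes Verdier sequences to fibre sequences \cite{Efi}.
\end{enumerate}

\begin{coro}\label{coro:K}
Let $\cA$ be dualizable and let $L\colon\Catdual\to C$ be a finitary localizing invariant, for instance $K$-theory. Then, naturally in $X\in\GLCH^{\pdp}$,
\[
L(\Shv(X,\cA)^{hG})\simeq\brec(X,L_G\cA),
\]
where $L_G\cA(G/H)=L(\Shv(G/H,\cA)^{hG})\simeq L(\Fun(BH,\cA))$.
\end{coro}

\begin{proof}
Limits and colimits over $BG$ agree in $\prl$. By (b), the functor $(-)^{hG}$ therefore preserves dualizability and commutes with colimits in $\Catdual$. Being a limit of categories, it also preserves fully faithful functors, and hence Verdier sequences. By (a), the functor $X\mapsto L(\Shv(X,\cA)^{hG})$ now satisfies the hypotheses of Proposition \ref{prop:supports}.
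\end{proof}

\begin{coro}\label{coro:Ktop}
Naturally in $X\in\GLCH^{\pdp}$, we have
\[
K^{\mathrm{top}}(G\ltimes C_0(X))\simeq\brec(X,K_G^{\mathrm{top}}),
\]
where $K_G^{\mathrm{top}}(Z)=K^{\mathrm{top}}(G\ltimes C_0(Z))$ for $Z\in\Orb$.
\end{coro}

\begin{proof}
The functor $C_0$ takes open-closed decompositions to extensions, and cofiltered limits of compact spaces to filtered colimits. Crossed products by a finite group preserve extensions and filtered colimits. The spectrum-valued functor $K^{\mathrm{top}}$ takes extensions to fibre sequences and preserves filtered colimits. So Proposition \ref{prop:supports} applies.
\end{proof}

\end{document}
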